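\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\vL}{\varLambda}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[A short proof of uniqueness in discrete tomography]{A short proof of uniqueness in discrete tomography of algebraic Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Huck states that the convex subsets of an algebraic Delone set are determined by their $X$-rays in four directions of the set, provided that the norm of the cross ratio of these directions avoids a finite set of rational numbers, and that three directions are never enough. We give a short, self-contained proof that needs neither Darboux's theorem on midpoint polygons nor $p$-adic valuations. The finite set becomes explicit: for a cross ratio field of degree $d$, one may take the fractions whose numerator and denominator have modulus at most $4^d$.
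\end{abstract}

\maketitle

\section{Introduction}

In \emph{discrete tomography}, one tries to recover a finite point set from its \emph{$X$-rays}, which count its points on the lines of a few given directions. The points are known to lie in a fixed set $\vL$, which models the atomic positions of a crystal or a quasicrystal. Arbitrary finite subsets of $\vL$ cannot in general be recovered in this way, but the \emph{convex} ones can. For $\vL=\Z^2$, Gardner and Gritzmann~\cite{GG} showed that four suitable lattice directions suffice and that three do not. Huck~\cite[Theorem 4.21]{H} extended this to \emph{algebraic Delone sets}, with a sufficient condition on the norm of the cross ratio of the four directions. Later, Huck and Spie\ss~\cite{HS} proved that only finitely many cross ratios have to be avoided.

These proofs share a plan, whose geometric part goes back to Gardner and McMullen~\cite{GM}. First, two convex sets with the same $X$-rays in the directions of $U$ give rise to a so-called \emph{$U$-polygon}; here, \cite{H} adapts the proof of~\cite[Theorem 5.5]{GG}. Second, Darboux's theorem~\cite{D} on the limit of iterated midpoint polygons is used to express the cross ratio by roots of unity. Third, these expressions are analysed, by $p$-adic valuations in~\cite{GG,H} and by a comparison of coefficients in cyclotomic fields, with many cases, in~\cite{HS}.

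We keep this plan and give a short proof of each step. The main saving is in the third one. The cross ratio is a quotient of two algebraic integers whose conjugates have modulus at most $4$, and this alone confines its norm to a finite set; cf.~Lemma~\ref{norm}. This is the standard estimate for the height of a quotient (compare~\cite[Ch.~1]{BG}), which we prove directly. In the second step, we replace the limiting process by an explicit linear map; cf.~Proposition~\ref{fourier}. It is given by the first Fourier coefficient of the polygon, and the idea of treating midpoint polygons by finite Fourier series is found in Schoenberg~\cite{S}. In the first step, the idea of grouping the points and passing to centroids is that of~\cite{GM,GG}. We read the groups off the lines of a single $X$-ray, so that degenerate convex hulls need no separate treatment; cf.~Proposition~\ref{polygon}.

Huck's theorem follows in full, with an explicit exceptional set; cf.~Theorem~\ref{main}. A few more lines give the finiteness result of~\cite{HS}; cf.~Corollary~\ref{finite}. Apart from elementary convexity, the proofs use only the basic properties of algebraic integers and field norms.

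\section{Preliminaries and Notation}

We identify $\R^2$ with $\C$ and call the complex numbers of modulus $1$ \emph{directions}. The \emph{$X$-ray} of a finite set $F\subset\C$ in direction $u$ assigns to each line $\ell$ parallel to $u$ the number $\operatorname{card}(F\cap\ell)$. The members of a family of finite sets are \emph{determined} by the $X$-rays in the directions of $U$ if no two of them have the same $X$-rays in all these directions. A \emph{$U$-polygon} is a convex polygon with non-empty interior such that every line through a vertex in a direction of $U$ contains a second vertex. A \emph{homothety} is a map $z\mapsto sz+t$ with $s>0$ and $t\in\C$.

A set $\vL\subset\C$ is a \emph{Delone set} if, for some $r,R>0$, every open disc of radius $r$ contains at most one point of $\vL$ and every open disc of radius $R$ contains at least one. A \emph{convex subset} of $\vL$ is a bounded, hence finite, set $F$ with $F=\vL\cap\conv F$. A \emph{$\vL$-direction} is a direction parallel to a non-zero element of $\vL-\vL$. We write $\K_\vL$ for the subfield of $\C$ generated by $\vL-\vL$ and its complex conjugate, and put $\kk_\vL:=\K_\vL\cap\R$.

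The determinant of $z,w\in\C$, viewed as vectors in $\R^2$, is
\[
[z,w]:=\frac{\bar zw-z\bar w}{2i}\,.
\]
If $z_1,\dots,z_4$ are pairwise non-parallel vectors with slopes $t_1,\dots,t_4$, their \emph{cross ratio} is
\begin{equation}\label{cr}
\frac{(t_3-t_1)(t_4-t_2)}{(t_3-t_2)(t_4-t_1)}
=\frac{[z_1,z_3]\,[z_2,z_4]}{[z_2,z_3]\,[z_1,z_4]}
=\frac{(\bar z_1z_3-z_1\bar z_3)(\bar z_2z_4-z_2\bar z_4)}
{(\bar z_2z_3-z_2\bar z_3)(\bar z_1z_4-z_1\bar z_4)}\,,
\end{equation}
where the last two expressions also cover an infinite slope. One reads off the following from these formulae.

\begin{fact}\label{basic}
The cross ratio does not change if the vectors are multiplied by non-zero real numbers or are mapped by an $\R$-linear automorphism of $\C$. Any quotient of two non-zero determinants of vectors from $\vL-\vL$ lies in $\kk_\vL$. In particular, so does the cross ratio of four pairwise non-parallel $\vL$-directions.
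\end{fact}

Finally, for $M\geq1$, we use the finite set
\[
\mathcal R(M):=\{a/b\mid a,b\in\Z,\ b\neq0,\ |a|\leq M,\ |b|\leq M\}\subset\Q\,.
\]

\section{Determination of convex subsets of algebraic Delone sets}

\subsection{Algebraic Delone sets}

The following notion is due to Huck~\cite[Definition 4.1]{H}.

\begin{defi}
A Delone set $\vL\subset\C$ is \emph{algebraic} if it has these two properties:
\begin{itemize}
\item[(Alg)] The degree $[\K_\vL:\Q]$ is finite.
\item[(Hom)] Every finite subset of $\K_\vL$ is mapped into $\vL$ by some homothety.
\end{itemize}
\end{defi}

\subsection{$U$-polygons}

Throughout this subsection, $U$ is a finite set of at least two pairwise non-parallel directions.

\begin{prop}\label{polygon}
If two different convex subsets $F,F'$ of a Delone set $\vL$ have the same $X$-rays in the directions of $U$, then there is a $U$-polygon.
\end{prop}

\begin{proof}
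The sets $A:=F\setminus F'$ and $B:=F'\setminus F$ have the same $X$-rays in the directions of $U$, so both are non-empty. Denote their convex hulls by $\hat A$ and $\hat B$. Since $\vL\cap\hat A\subset F$ and $\vL\cap\hat B\subset F'$, we have
\[
A\cap\hat B=B\cap\hat A=\varnothing\,.
\]

Fix $u\in U$ and rotate the plane so that $u$ is horizontal. A \emph{row} is a horizontal line that meets $A\cup B$. It contains equally many points of $A$ and of $B$. On a row, the points of $A$ avoid the segment cut out by $\hat B$. They cannot lie on both sides of it, since a point of $B$ would then belong to $\hat A$. The same holds with $A$ and $B$ interchanged. Hence each row is of exactly one of two types:
\begin{itemize}
\item[(AB)] Along the row, $A$ lies strictly to the left of $\hat B$, and $B$ lies strictly to the right of $\hat A$.
\item[(BA)] The same holds with $A$ and $B$ interchanged.
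\end{itemize}
Divide the rows into maximal runs of consecutive rows of equal type, numbered $1,\dots,m$ from bottom to top. The points of $A$ in the $j$th run form one \emph{block}, and those of $B$ form another. Call the left one $P_j$ and the right one $Q_j$. Thus $P_1,P_2,\dots$ are alternately contained in $A$ and in $B$.

\smallskip
\emph{The partition into blocks does not depend on $u$.} By symmetry, it suffices to show that $a,a'\in A$ lie in the same block if and only if the segment $aa'$ misses $\hat B$.

Suppose that $aa'$ misses $\hat B$. Then some line strictly separates the two sets, and it is not horizontal because $\hat B$ meets the row of $a$. Say that $aa'$ is on its left. On every row that meets $aa'$, a point of $\hat A$ lies to the left of $B$, so the row has type (AB). Hence $a$ and $a'$ lie in the same block.

Conversely, let $a$ and $a'$ lie in the same block, say in a run of type (AB). Consider the left boundary of $\hat B$ between the rows of $a$ and $a'$, which is a polygonal path (a single point if the rows coincide). Its ends lie strictly to the right of $a$ and $a'$, respectively. Its corners are points of $B$ on rows of type (AB), so they too lie strictly to the right of $aa'\subset\hat A$. The whole path therefore does, and $aa'$ misses $\hat B$.

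\smallskip
\emph{The centroids of the blocks are the vertices of a $U$-polygon.} Let $p_j$ and $q_j$ be the centroids of $P_j$ and $Q_j$, and let $V$ be the set of all these centroids. As just shown, $V$ does not depend on $u$. Since $P_j$ and $Q_j$ have equally many points on each row, $p_j$ and $q_j$ have the same height, with $p_j$ strictly to the left of $q_j$. This height increases strictly with $j$. Moreover, $m\geq2$, since otherwise $V$ would consist of two points whose difference is parallel to every direction of $U$.

Let $1<j<m$ and $(x,y,z)\in P_{j-1}\times P_j\times P_{j+1}$. If $y\in A$, then the segment $xz$ lies in $\hat B$, and if $y\in B$, it lies in $\hat A$. In both cases, $y$ is strictly to the left of $xz$, that is, $[z-x,y-x]>0$. This determinant is affine in each of $x,y,z$. Averaging over all triples thus shows that $p_j$ is strictly to the left of $p_{j-1}p_{j+1}$. Likewise, $q_j$ is strictly to the right of $q_{j-1}q_{j+1}$. Consequently, the region between the paths $p_1\dots p_m$ and $q_1\dots q_m$ is a convex polygon with vertex set $V$, whose vertices come in pairs $p_j,q_j$ on lines parallel to $u$. Since $u\in U$ was arbitrary, $\conv V$ is a $U$-polygon.
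\end{proof}

\begin{prop}\label{fourier}
If there is a $U$-polygon, then some $\R$-linear automorphism of $\C$ maps every $u\in U$ to a positive multiple of a root of unity.
\end{prop}

\begin{proof}
Let $e_j$, $j\in\Z/n\Z$, be the edge vectors of the polygon in counterclockwise order. With $\zeta:=e^{2\pi i/n}$, define an $\R$-linear map by
\[
T(z):=\frac1{2i}\sum_{j\in\Z/n\Z}[z,e_j]\,\zeta^j\,.
\]
Let $u\in U$, and regard $[u,z]$ as the height of $z$. No line contains three vertices, so the vertices lie in pairs on $m=n/2\geq2$ lines parallel to $u$. The lowest pair spans an edge, say $e_k$. From there, the boundary climbs through the $m$ levels, runs along the top edge $e_{k+m}$, and descends through the same levels. Hence
\[
[u,e_k]=[u,e_{k+m}]=0\qquad\text{and}\qquad
[u,e_{k+j}]=-[u,e_{k-j}]>0\quad(0<j<m)\,.
\]
Pairing the terms with indices $k+j$ and $k-j$ gives
\[
T(u)=\zeta^k\sum_{j=1}^{m-1}[u,e_{k+j}]\sin\frac{\pi j}{m}\,,
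\]
which is a positive multiple of $\zeta^k$. Since $e_k$ and $e_{k+m}$ are both parallel to $u$, a second direction $u'\in U$ has an index $k'\not\equiv k\pmod m$. So $T(u)$ and $T(u')$ are not parallel, and $T$ is invertible.
\end{proof}

\subsection{A bound for norms}

\begin{lem}\label{norm}
Let $\kk$ be a number field of degree $d$. Let $\lambda=\alpha/\beta\in\kk$, where $\alpha$ and $\beta\neq0$ are algebraic integers, not necessarily in $\kk$, all of whose conjugates have modulus at most $M$. Then $N_{\kk/\Q}(\lambda)\in\mathcal R(M^d)$.
\end{lem}

\begin{proof}
Write $N_{\kk/\Q}(\lambda)=a/b$ in lowest terms, and put $E:=\kk(\alpha,\beta)$ and $r:=[E:\kk]$. Then
\[
\frac{a^r}{b^r}=N_{E/\Q}(\lambda)=\frac{N_{E/\Q}(\alpha)}{N_{E/\Q}(\beta)}\,.
\]
The two norms on the right are rational integers of modulus at most $M^{rd}$, and the fraction on the left is in lowest terms. Hence $|a|^r,|b|^r\leq M^{rd}$.
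\end{proof}

\subsection{Results}

We can now prove~\cite[Theorem 4.21]{H}. There, the directions in part~(a) are arranged by increasing angle with the positive real axis; here, any order is allowed.

\begin{theorem}\label{main}
Let $\vL$ be an algebraic Delone set, let $d:=[\kk_\vL:\Q]$, and let $N_\vL$ be the finite set $\mathcal R(4^d)\subset\Q$.
\begin{itemize}
\item[(a)] Let $U$ consist of four pairwise non-parallel $\vL$-directions with cross ratio $\lambda$. If $N_{\kk_\vL/\Q}(\lambda)\notin N_\vL$, then the convex subsets of $\vL$ are determined by the $X$-rays in the directions of $U$.
\item[(b)] If $U$ consists of at most three pairwise non-parallel $\vL$-directions, then the convex subsets of $\vL$ are not determined by the $X$-rays in the directions of $U$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), note that $\lambda\in\kk_\vL$ by Fact~\ref{basic}, and suppose that the convex subsets are not determined. By Propositions~\ref{polygon} and~\ref{fourier} and Fact~\ref{basic}, $\lambda$ is given by~\eqref{cr} with roots of unity $z_1,\dots,z_4$. Each bracket in the last expression of~\eqref{cr} is then a difference of two roots of unity. Thus
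\begin{equation}\label{quot}
\lambda=\alpha/\beta\,,\quad
\text{$\alpha,\beta$ algebraic integers with all conjugates of modulus $\leq4$.}
\end{equation}
Lemma~\ref{norm} gives $N_{\kk_\vL/\Q}(\lambda)\in\mathcal R(4^d)$, a contradiction.

For (b), we use the hexagon construction from~\cite[Lemma 4.4]{GG} and~\cite[Lemma 4.5]{H}. Since $\vL$ contains three non-collinear points, we may enlarge $U$ to exactly three directions. Choose non-zero $z_1,z_2,z_3\in\vL-\vL$ parallel to them, and put
\[
w_1:=\frac{[z_2,z_3]}{[z_1,z_2]}\,z_1\,,\qquad
w_2:=\frac{[z_3,z_1]}{[z_1,z_2]}\,z_2\,,\qquad
w_3:=z_3\,.
\]
These vectors lie in $\K_\vL$ by Fact~\ref{basic}, and their sum is $0$ by Cramer's rule. So $W:=\{w_1,w_2,w_3\}$ is the image of the third roots of unity under an $\R$-linear automorphism, and $W\cup(-W)$ is the vertex set of a convex hexagon. The matching
\[
w_1\mapsto-w_1\,,\qquad w_2\mapsto-w_3\,,\qquad w_3\mapsto-w_2
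\]
moves each point parallel to $w_1$, and similar matchings exist for $w_2$ and $w_3$. Hence $W$ and $-W$ have the same $X$-rays in the directions of $U$. By (Hom), a homothety $h$ maps $W\cup(-W)$ onto the vertex set, contained in $\vL$, of a hexagon $H$. Deleting vertices from $H$ leaves a convex set. Therefore
\[
(\vL\cap H)\setminus h(W)\qquad\text{and}\qquad(\vL\cap H)\setminus h(-W)
\]
are different convex subsets of $\vL$ with the same $X$-rays in the directions of $U$.
\end{proof}

\begin{ex}
The condition in (a) can always be met. If $z,w\in\vL-\vL$ are not parallel, then $z$, $z+w$, $z+5w$ and $w$ are parallel to $\vL$-directions by (Hom). Their cross ratio is $5/4$, and its norm $5^d/4^d$ does not lie in $\mathcal R(4^d)$.
\end{ex}

\begin{rem}
Four directions that are arranged by increasing angle in $[0,\pi)$ have a cross ratio greater than $1$. For $d=1$, the exceptional values are thus the elements of $\mathcal R(4)$ greater than $1$, namely $\frac43,\frac32,2,3,4$. This is exactly the list that Gardner and Gritzmann obtained by $p$-adic methods in~\cite[Theorem 3.10]{GG}.
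\end{rem}

The same argument yields the following result of Huck and Spie\ss~\cite{HS}, which answered~\cite[Problem 4.34]{H}. The additional step is the one familiar from Northcott's theorem; compare~\cite[Ch.~1]{BG}.

\begin{coro}\label{finite}
For every algebraic Delone set $\vL$, there is a finite set $C_\vL\subset\kk_\vL$ such that the convex subsets of $\vL$ are determined by the $X$-rays in any four pairwise non-parallel $\vL$-directions whose cross ratio is not in $C_\vL$. They are also determined by the $X$-rays in any $\operatorname{card}C_\vL+4$ pairwise non-parallel $\vL$-directions.
\end{coro}

\begin{proof}
Let $C_\vL$ be the set of all $\lambda\in\kk_\vL$ of the form~\eqref{quot}. By the proof of Theorem~\ref{main}(a), only its finiteness remains to be shown for the first assertion. Let $\chi$ be the characteristic polynomial of $\lambda\in C_\vL$ with respect to $\kk_\vL/\Q$. For $t=0,\dots,d-1$, Lemma~\ref{norm} applies to $t-\lambda=(t\beta-\alpha)/\beta$ with $M=4d$ and gives
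\[
\chi(t)=N_{\kk_\vL/\Q}(t-\lambda)\in\mathcal R\big((4d)^d\big)\,.
\]
These $d$ values determine the monic polynomial $\chi$ of degree $d$. So there are finitely many possibilities for $\chi$, and hence for its root $\lambda$. For the second assertion, fix three of the directions. The remaining ones form pairwise different cross ratios with these three, so one of the cross ratios is not in $C_\vL$.
\end{proof}

\subsection{Application to cyclotomic model sets}

Let $n\geq3$ and $\zeta_n:=e^{2\pi i/n}$. The real field $\kk_n:=\Q(\zeta_n+\bar\zeta_n)$ has degree $\phi(n)/2$, where $\phi$ is Euler's function. The cyclotomic model sets of~\cite[Definition 4.22]{H} are Delone sets contained in a translate of $\Z[\zeta_n]$. The next statement therefore includes~\cite[Theorem 4.33]{H}, with $N_n=\mathcal R(2^{\phi(n)})$.

\begin{theorem}
Let $\vL$ be a Delone set contained in a translate of $\Z[\zeta_n]$, and let $U$ consist of four pairwise non-parallel directions, each parallel to a non-zero element of $\Z[\zeta_n]$. If their cross ratio $\lambda$ satisfies $N_{\kk_n/\Q}(\lambda)\notin\mathcal R(2^{\phi(n)})$, then the convex subsets of $\vL$ are determined by the $X$-rays in the directions of $U$.
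\end{theorem}

\begin{proof}
By~\eqref{cr}, $\lambda$ lies in $\Q(\zeta_n)\cap\R=\kk_n$. The proof of Theorem~\ref{main}(a) does not use (Hom), and it applies unchanged with $\kk_n$ in place of $\kk_\vL$.
\end{proof}

\section*{Final remark}

The arguments above do not look at the individual roots of unity that occur. They thus do not replace the finer analysis in~\cite{GG,HS}, which lists these roots and finds the least number of arbitrary $\vL$-directions that suffices for the square lattice and for the cyclotomic model sets with $n=5,8,12$.

\begin{thebibliography}{9}

\bibitem{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, Cambridge, 2006.

\bibitem{D}
G.~Darboux, Sur un probl\`eme de g\'eom\'etrie \'el\'ementaire, \emph{Bull. Sci. Math.} (2) \textbf{2} (1878), 298--304.

\bibitem{GG}
R.~J.~Gardner and P.~Gritzmann, Discrete tomography: determination of finite sets by X-rays, \emph{Trans. Amer. Math. Soc.} \textbf{349} (1997), 2271--2295.

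\bibitem{GM}
R.~J.~Gardner and P.~McMullen, On Hammer's X-ray problem, \emph{J. London Math. Soc.} (2) \textbf{21} (1980), 171--175.

\bibitem{H}
C.~Huck, Uniqueness in discrete tomography of Delone sets with long-range order, \emph{Discrete Comput. Geom.} \textbf{42} (2009), 740--758; arXiv:0711.4525.

\bibitem{HS}
C.~Huck and M.~Spie\ss, Solution of a uniqueness problem in the discrete tomography of algebraic Delone sets, \emph{J. Reine Angew. Math.} \textbf{677} (2013), 199--224; arXiv:1101.4149.

\bibitem{S}
I.~J.~Schoenberg, The finite Fourier series and elementary geometry, \emph{Amer. Math. Monthly} \textbf{57} (1950), 390--404.

\end{thebibliography}

\end{document}
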